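\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}

\begin{document}

\title[Non-perturbative deformations of spin chains]
{Non-perturbative boost and $T\bar T$ deformations of quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

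\begin{abstract}
We prove that the boost and bilocal ($T\bar T$) deformations of commuting
charges of a quantum spin chain exist, as exponentially decaying interactions,
for small real values of the deformation parameter. The proof rests on the
locality of the commutators of half integrals of motion with the charges. As an
application, we construct long-range integrable Heisenberg chains at finite
coupling, with prescribed rapidity map and dressing phase.
\end{abstract}

\maketitle

\section*{Introduction}

Long-range deformations of the Heisenberg chain appeared in the study of planar
gauge theory \cite{BKS,BDS}. Beisert and Klose \cite{BK} proposed a Bethe ansatz
for them, depending on a rapidity map and a dressing phase. Bargheer, Beisert
and Loebbert \cite{BBL} then showed that any family of commuting local charges
$Q_t$ can be deformed by the equation
\begin{equation}\label{bbl}
\frac{dQ_t}{d\la}=i[X(\la),Q_t(\la)],
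\end{equation}
where $X(\la)$ is a combination of the boost and bilocal operators built from
the $Q_r(\la)$ themselves. The bilocal flows were later recognized
(\cite{PJT,MSY}) as the lattice form of the $T\bar T$ deformations of \cite{SZ}.

In those works, (\ref{bbl}) is solved in formal power series, and the range of
the interaction grows with the order. The deformed charges are expected to be
quasi-local in a finite range of $\la$; see for instance
\cite[Sect.~II\,B]{SM}. To our knowledge this has not been proved, and the
recent algebraic work \cite{SdL} is also perturbative. What is known at finite
coupling concerns special models, such as the Inozemtsev chain \cite{In} and the
hard rod deformations \cite{PGH}. The Bethe equations of \cite{BDS} are related
to the Hubbard model \cite{RSS}, but that model has a larger space of states.
Our aim is to solve (\ref{bbl}) for small real $\la$ and an arbitrary spin
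chain, and to show that in the Heisenberg case the solution has the predicted
Bethe ansatz exactly.

We borrow a notion from Enriquez and Frenkel \cite{EFr}, which goes back to \cite{EFe}
in the lattice case. They adjoin to the local fields of a Toda theory the ``half
integrals of motion'' (half IM's), which are nonlocal but are sent to local
fields by the flows. The generators in (\ref{bbl}) are
built from half IM's. We isolate the nonlocal part of their commutator with an
\emph{arbitrary} interaction. The local remainder extends (\ref{bbl}) to
noncommuting families, where approximation arguments become available.

The extended equation multiplies a term of range $n$ by a factor of order $n^2$.
This is one power too many for the abstract Cauchy--Kovalevskaya theorem
\cite{Ni}. The main observation (Lemma \ref{principal}) is that the part of
order $n^2$ is a commutator with a self-adjoint operator supported inside the
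same interval. It therefore changes neither the range nor the norm, and the rest
is of order $n$.

Sections 1 and 2 contain the definitions and the algebraic identities. In
Section 3 we prove that the solution exists, is unique, and consists of commuting
charges (Thm.~\ref{main}). In Section 4 we obtain $SU(2)$-invariant chains with
any sufficiently small rapidity map and dressing phase (Thm.~\ref{bethe}), among
them the chain of \cite{BDS} at small coupling (Cor.~\ref{bds}). We also show
that the restriction to small $\la$ is necessary. Two lemmas on the magnon
representation are proved in Section 5.

Some questions are not settled here. The formal series is shown to be the
asymptotic expansion of the solution, but we do not know whether it converges.
We work on the infinite line and say nothing about wrapping corrections.
Finally, a bilocal operator is defined only up to a local generator, and our
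proof uses one particular choice (Remark \ref{convention}).

\section{Quasi-local interactions.}

\subsection{Notation.}
Attach a copy of $\CC^d$ to each site of $\ZZ$. Let $\cA$ be the algebra of
operators acting on finitely many sites, $\|\cdot\|$ the operator norm, and
$\tau$ the shift. We set $A\circ B=\frac12(AB+BA)$. The letters $I,J,K,P$ denote
nonempty finite intervals of $\ZZ$. We write $|I|$ for the number of sites of
$I$, $x_I$ for its midpoint, and $I^\circ$ for $I$ with its endpoints removed.

Let $E_x:\cA\to\cA$ be the normalized partial trace at $x$, and set
$$
\Pi_I=(1-E_{\min I})(1-E_{\max I})\prod_{x\notin I}E_x,\qquad \cA_I=\Pi_I\cA .
$$
Then $\|\Pi_I\|\le4$ and $\cA=\CC\oplus\bigoplus_I\cA_I$. This is the
one-dimensional case of the decomposition used in \cite{KS}.

\subsection{Interactions and their norms.}
An \emph{interaction} is a family $a=(a_I)$ of self-adjoint elements
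$a_I\in\cA_I$ with $a_{I+1}=\tau a_I$. It stands for the Hamiltonian
$\sum_Ia_I$, taken modulo scalars. We write $a_n=a_{[1,n]}$ and
$$
|a|_\nu=\sum_{n\ge1}ne^{\nu n}\|a_n\|,\qquad
|a|'_\nu=\pa_\nu|a|_\nu,\qquad |a|''_\nu=\pa^2_\nu|a|_\nu ,
$$
the derivatives being taken termwise. For $\delta>0$ we have
\begin{equation}\label{scale}
|a|_\nu\le|a|'_\nu\le|a|''_\nu\le C_\delta|a|_{\nu+\delta}.
\end{equation}
Let $\cI_\nu$ be the real Banach space of interactions with $|a|_\nu<\infty$.
The interactions of finite range are dense in it. The elements of
$\cI=\bigcup_{\nu>0}\cI_\nu$ are called \emph{quasi-local}.

For a self-adjoint $A\in\cA$, we regard the sum of the translates of $A$ as the
interaction with components $\sum_y\Pi_P\tau^yA$.

\begin{lemma}\label{sum}
If $A$ is supported in an interval of $n$ sites, the norm of this interaction in
$\cI_\nu$ is at most $4(1-e^{-\nu})^{-2}ne^{\nu n}\|A\|$.
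\end{lemma}

\begin{proof}
The norm is at most $\sum_P|P|e^{\nu|P|}\|\Pi_PA\|$, where $P$ is obtained from
the interval by removing $p\ge0$ sites on the left and $q\ge0$ on the right. Sum
over $p$ and $q$.
\end{proof}

The bracket of two interactions, that is $i$ times their commutator, is
\begin{equation}\label{bracket}
\br ac_P=\sum_{I,K}\Pi_P\,i[a_I,c_K].
\end{equation}
By Lemma \ref{sum}, it is a continuous map $\cI_\mu\times\cI_\mu\to\cI_\nu$ for
$0<\nu<\mu$. We say that $a$ and $c$ \emph{commute} if $\br ac=0$.

\section{Nonlocal extension of the space of interactions.}

\subsection{Half IM's.}
Let $\cF$ be the space of formal sums $f=\sum_If_I$, where $f_I\in\cA_I$ is
self-adjoint and $\|f_I\|$ is bounded by a polynomial in $|I|$ and $|x_I|$.
Neither translation invariance nor decay is required.

\begin{lemma}\label{action}
Formula (\ref{bracket}) defines $\br fc\in\cF$ for $f\in\cF$ and $c\in\cI$. If
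$c$ and $d$ have finite range, then
$\br{\br fc}d-\br{\br fd}c=\br f{\br cd}$.
\end{lemma}

\begin{proof}
Suppose that $\Pi_P[f_I,c_K]\ne0$. The commutator is killed by
$\prod_{x\in K}E_x$, so $K$ meets $P$. If $x$ is an endpoint of $I$ outside $K$,
the commutator is killed by $E_x$, so $x\in P$. Hence $I\subset P\cup K$, and
there are at most $(|P|+m)^3$ nonzero terms with $|K|=m$. This proves the first
claim. It also shows that each component of the identity involves finitely many
$f_I$, so the identity follows from the Jacobi identity in $\cA$.
\end{proof}

Set $s(I,J)=1$ if $\max I<\min J$, $s(I,J)=-1$ if $\max J<\min I$, and
$s(I,J)=0$ if $I$ meets $J$. For $a\in\cI$, the element
$$
F_J(a)=\sum_Is(I,J)\,a_I\in\cF
$$
is the half of $a$ to the left of $J$ minus the half to the right. We have
$\br{F_J(a)}c=F_J(\br ac)+j_J(a;c)$, where
\begin{equation}\label{current}
j_J(a;c)=\sum_{I,K,P}\big(s(I,J)-s(P,J)\big)\,\Pi_P\,i[a_I,c_K].
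\end{equation}
In a nonzero term, $I$ meets $K$, the interval $P$ lies in $I\cup K$, and $J$
meets $I\cup K$. Thus $j_J(a;c)$ is localized near $J$. When $a$ and $c$ commute,
it is the sum of two generalized currents in the sense of \cite{Po}, and it plays
the role of the local field $\pa_nF_m$ of \cite{EFr}.

\subsection{Boost and bilocal operators.}
For $a,b\in\cI$, define elements of $\cF$ by
$$
B(a)=\sum_Ix_Ia_I,\qquad
X(a,b)=\sum_{I,J}s(I,J)\,a_Ib_J=\sum_JF_J(a)\,b_J .
$$
Note that $X(a,b)=-X(b,a)$. We remove the nonlocal parts of their brackets by
setting
\begin{align*}
\cB(a;c)&=\br{B(a)}c-B(\br ac),\\
\cT(a,b;c)&=\br{X(a,b)}c-X(\br ac,b)-X(a,\br bc).
\end{align*}

\begin{lemma}\label{local}
For $0<\nu<\mu$, the maps $\cB$ and $\cT$ are continuous multilinear maps from
$\cI_\mu$ to $\cI_\nu$, and
\begin{align}
\cB(a;c)&=\sum_{I,K,P}(x_I-x_P)\,\Pi_P\,i[a_I,c_K],\label{B}\\
\cT(a,b;c)&=\sum_J\big(j_J(a;c)\circ b_J-j_J(b;c)\circ a_J\big).\label{T}
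\end{align}
\end{lemma}

\begin{proof}
Formula (\ref{B}) follows from the definitions. For (\ref{T}), let first $a,b,c$
have finite range. By the Leibniz rule and the antisymmetry of $s$,
$$
\br{X(a,b)}c=\sum_{I,J,K}s(I,J)\big(i[a_I,c_K]\circ b_J-i[b_I,c_K]\circ a_J\big).
$$
Each product has two traceless factors of bounded range, so only finitely many
products contribute to a given component. Subtracting
$X(\br ac,b)-X(\br bc,a)$ gives (\ref{T}).

For fixed $|I|,|J|,|K|$, the number of nonzero terms in (\ref{B}) and (\ref{T})
modulo translation, and their coefficients, are bounded by polynomials in these
lengths. By Lemma \ref{sum}, the right sides are continuous from $\cI_\mu$ to
$\cI_\nu$. Each component of the left sides is continuous on $\cI_\mu$ by the
proof of Lemma \ref{action}. The general case follows by density.
\end{proof}

\begin{lemma}\label{cocycle}
For $a,b,c,d\in\cI$ we have
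\begin{align*}
\br{\cB(a;c)}d-\br{\cB(a;d)}c&=\cB(a;\br cd)+\cB(\br ad;c)-\cB(\br ac;d),\\
\br{\cT(a,b;c)}d-\br{\cT(a,b;d)}c&=\cT(a,b;\br cd)\\
&\quad+\cT(\br ad,b;c)+\cT(a,\br bd;c)\\
&\quad-\cT(\br ac,b;d)-\cT(a,\br bc;d).
\end{align*}
\end{lemma}

\begin{proof}
By continuity we may assume that all ranges are finite. By definition,
$$
\br{\cB(a;c)}d=\br{\br{B(a)}c}d-B(\br{\br ac}d)-\cB(\br ac;d).
$$
Antisymmetrize in $c,d$ and apply Lemma \ref{action}. The computation for $\cT$
is the same. It has the additional terms $-X(\br ac,\br bd)-X(\br ad,\br bc)$,
whose sum is symmetric in $c,d$ and drops out.
\end{proof}

\subsection{The deformation equation.}
Fix a finite or countable set of indices. Let $\cE_\nu$ be the space of families
$Q=(Q_r)$ of interactions with $|Q|_\nu=\sum_r|Q_r|_\nu<\infty$, and define
$|Q|'_\nu$ in the same way. Consider real coefficients
$\kappa=(\al_r,\beta_{rs},\gamma_{ts})$ with $\beta_{rs}=-\beta_{sr}$ and with
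finite norm
$$
\sup_r|\al_r|+\sup_{r,s}|\beta_{rs}|+\sup_s\sum_t|\gamma_{ts}|.
$$
The deformation equation of \cite{BBL} is
\begin{equation}\label{flow}
\frac{dQ_t}{d\la}=\br X{Q_t}+\sum_s\gamma_{ts}Q_s,\qquad
X=\sum_r\al_rB(Q_r)+\frac12\sum_{r,s}\beta_{rs}X(Q_r,Q_s).
\end{equation}
It is understood componentwise in $\cF$. The terms with $\gamma$ change the basis
of charges.

We allow $\kappa$ to depend on $\la$ and on $Q$. Such a dependence is called
\emph{admissible} if, for each $\nu>0$, it is continuous on $\RR\times\cE_\nu$,
and is bounded and Lipschitz in $Q$ on bounded subsets. The basic case is that of
constant coefficients. Dependence on $Q$ will be needed in Section 4.

By a \emph{solution} of (\ref{flow}) we mean a continuous map from a compact
interval to some $\cE_\nu$, $\nu>0$, which satisfies (\ref{flow}) and takes
values in commuting families. For commuting families, (\ref{flow}) is the same as
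\begin{equation}\label{ext}
\frac{dQ_t}{d\la}=\Phi(\la,Q)_t:=\sum_r\al_r\cB(Q_r;Q_t)
+\frac12\sum_{r,s}\beta_{rs}\cT(Q_r,Q_s;Q_t)+\sum_s\gamma_{ts}Q_s .
\end{equation}
By Lemma \ref{local}, $\Phi$ is defined on all families. For $0<\nu<\mu$ it is a
continuous map $\RR\times\cE_\mu\to\cE_\nu$, bounded on bounded sets.

\begin{remark}\label{convention}
In \cite{BBL,SM} the bilocal operator also contains products of overlapping
densities. Their sum is an interaction. It is thus a generator of the local type,
which in \cite{BBL} is discarded as a similarity transformation. We omit these
products, and the condition $s(I,J)=0$ for overlapping intervals is used in an
essential way in the next lemma.
\end{remark}

\section{Solution of the deformation equation.}

\subsection{Determination of the principal terms.}
For an interval $K$, define self-adjoint operators supported in $K^\circ$ by
$$
B_K(a)=\sum_{I\subset K^\circ}(x_I-x_K)a_I,\qquad
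X_K(a,b)=\sum_{I,J\subset K^\circ}s(I,J)\,a_Ib_J .
$$
Commutation with them preserves $\cA_K$. We may therefore define interactions
$\cB^0$ and $\cT^0$ by
$$
\cB^0(a;c)_K=i[B_K(a),c_K],\qquad \cT^0(a,b;c)_K=i[X_K(a,b),c_K].
$$
Since $\|B_K(a)\|\le|K|^2|a|_\nu$ and $\|X_K(a,b)\|\le|K|^2|a|_\nu|b|_\nu$, we
have
\begin{equation}\label{princ}
|\cB^0(a;c)|_\nu\le2|a|_\nu|c|''_\nu,\qquad
|\cT^0(a,b;c)|_\nu\le2|a|_\nu|b|_\nu|c|''_\nu .
\end{equation}

\begin{lemma}\label{principal}
For $\nu\ge\nu_1>0$ we have, with $C$ depending only on $\nu_1$,
\begin{align*}
|\cB(a;c)-\cB^0(a;c)|_\nu&\le C\,\pa_\nu\big(|a|_\nu|c|_\nu\big),\\
|\cT(a,b;c)-\cT^0(a,b;c)|_\nu&\le C\,\pa_\nu\big(|a|_\nu|b|_\nu|c|_\nu\big).
\end{align*}
\end{lemma}

\begin{proof}
Consider the terms of (\ref{B}) and of $\sum_Jj_J(a;c)\circ b_J$ with $|I|=k$,
$|J|=l$, $|K|=m$. We count them modulo translation. Set $e=i[a_I,c_K]$. Since $I$
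meets $K$, there are three cases.

(a) $K\subset I^\circ$. Then $e\in\cA_I$. Only $P=I$ occurs, and the coefficients
$x_I-x_P$ and $s(I,J)-s(P,J)$ vanish.

(b) $I\subset K^\circ$. Then $e\in\cA_K$, and only $P=K$ occurs. In (\ref{B})
these terms add up to $\cB^0$. In (\ref{current}) the interval $J$ must meet $K$,
so $s(K,J)=0$ and the term of (\ref{T}) is $s(I,J)\,e\circ b_J$. The terms with
$J\subset K^\circ$, together with the corresponding terms of the second half of
(\ref{T}), give
$$
\sum_{I,J\subset K^\circ}s(I,J)\big(i[a_I,c_K]\circ b_J+a_I\circ i[b_J,c_K]\big)
=i[X_K(a,b),c_K].
$$
In the other terms, $J$ contains an endpoint of $K$. There are at most $2l$
positions for $J$ and $m$ for $I$.

(c) Each of $I$ and $K$ contains an endpoint of the other. There are at most
$2\min(k,m)$ relative positions. In (\ref{B}) we have $|x_I-x_P|\le k+m$, and
$\min(k,m)(k+m)\le2km$. Summing over $P$ as in Lemma \ref{sum}, we bound the
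contribution to the norm by
$$
C\,km\,(k+m)\,e^{\nu(k+m)}\|a_k\|\,\|c_m\| .
$$
The sum over $k,m$ is the first estimate.

In (\ref{current}) we first sum over $P$. Let $E_{<J}$ and $E_{>J}$ be the
conditional expectations onto the sites to the left and to the right of $J$. As
$e$ is traceless,
$$
\sum_P\big(s(I,J)-s(P,J)\big)\Pi_Pe=s(I,J)\,e-E_{<J}\,e+E_{>J}\,e ,
$$
which has norm at most $3\|e\|$. There are at most $k+l+m$ positions for $J$, and
$2\min(k,m)(k+l+m)\le6klm$.

Thus, for given $k,l,m$, the terms left over in (b) and (c) are at most $8klm$
operators. Each has norm at most $6\|a_k\|\|b_l\|\|c_m\|$ and is supported in an
interval of $k+l+m$ sites. By Lemma \ref{sum}, they contribute at most
$$
C\,klm\,(k+l+m)\,e^{\nu(k+l+m)}\|a_k\|\,\|b_l\|\,\|c_m\| .
$$
Summing over $k,l,m$, and doing the same with $a$ and $b$ exchanged, we obtain
the second estimate.
\end{proof}

For a family $Q$ and coefficients $\kappa$, set
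$$
Y_K=\sum_r\al_rB_K(Q_r)+\frac12\sum_{r,s}\beta_{rs}X_K(Q_r,Q_s).
$$
This operator is self-adjoint. For any family $D$, let $i[Y,D]$ be the family with
components $i[Y_K,D_{t,K}]$.

\begin{lemma}\label{lipschitz}
Let $0<\nu_1<\nu_2<\nu_3$, and let $(\la,Q)$ and $(\la,\wt Q)$ lie in a bounded
subset of $\RR\times\cE_{\nu_3}$. Set $D=Q-\wt Q$, and form $Y$ from $Q$ and
$\kappa(\la,Q)$. There is a constant $v$, depending only on $\kappa$, the $\nu_j$
and the subset, such that
$$
\big|\Phi(\la,Q)-\Phi(\la,\wt Q)-i[Y,D]\big|_\nu\le v|D|'_\nu
\qquad(\nu_1\le\nu\le\nu_2).
$$
\end{lemma}

\begin{proof}
Expand the difference by multilinearity. The variation of $\kappa$ and the term
$\gamma D$ contribute $O(|D|_\nu)$. If $D$ is an argument of $\cB$ or $\cT$ before
the semicolon, the term is $O(|D|'_\nu)$ by (\ref{princ}) and Lemma
\ref{principal}, since (\ref{scale}) bounds all the norms of the other arguments.
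If $D$ stands after the semicolon, the principal terms add up to $i[Y,D]$, and the
rest is $O(|D|'_\nu)$ by Lemma \ref{principal}.
\end{proof}

The next lemma combines unitarity with the shrinking weight familiar from
Cauchy--Kovalevskaya theory.

\begin{lemma}\label{energy}
Let $\nu=\nu(\la)=\nu_0-v\la$. Suppose that a family $D(\la)$, $0\le\la\le\Lambda$,
satisfies componentwise $dD/d\la=i[Y,D]+R$, where the $Y_K$ are self-adjoint and
the components of $Y$ and $R$ are continuous. Suppose that $|D|'_\nu$ is bounded
and $|R|_\nu\le v|D|'_\nu+\eta$. Then
$$
|D(\la)|_{\nu(\la)}\le|D(0)|_{\nu_0}+\eta\la .
$$
\end{lemma}

\begin{proof}
Let $U_n$ be the unitary solution of $dU_n/d\la=iY_{[1,n]}U_n$, $U_n(0)=1$. The
derivative of $U_n^*D_{t,n}U_n$ is $U_n^*R_{t,n}U_n$. Hence $\|D_{t,n}\|$ is
Lipschitz, with derivative at most $\|R_{t,n}\|$ almost everywhere. Multiply by
$ne^{\nu(\la)n}$, integrate, and sum over $t$ and $n$. This gives
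$$
|D(\la)|_{\nu(\la)}+v\int_0^\la|D|'_\nu\le|D(0)|_{\nu_0}+\int_0^\la|R|_\nu ,
$$
and the claim follows.
\end{proof}

\subsection{Existence of the deformed charges.}

\begin{theorem}\label{main}
Let $\kappa$ be admissible, $\mu_0>\mu>0$ and $N>0$. There is $\Lambda>0$ with the
following property. For every commuting family $Q(0)$ with $|Q(0)|_{\mu_0}\le N$,
equation (\ref{flow}) has a unique solution on $[-\Lambda,\Lambda]$. It satisfies
$$
|Q(\la)|_\mu\le N,\qquad \br{Q_t(\la)}{Q_u(\la)}=0\quad\text{for all }t,u.
$$
If the $Q_t(0)$ are invariant under a subgroup of $U(d)$ acting on all sites, so
are the $Q_t(\la)$. If $\kappa$ is smooth on each $\RR\times\cE_\nu$, then $Q$ is a
smooth map to $\cE_\nu$ for $\nu<\mu$, and its Taylor series at $0$ is the formal
solution of (\ref{flow}).
\end{theorem}

\begin{proof}
Replacing $\kappa(\la,Q)$ by $-\kappa(-\la,Q)$, we see that it is enough to treat
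$\la\ge0$. Set $\delta=(\mu_0-\mu)/4$.

\emph{Step 1: truncation.} Let $\pi_M$ delete the components of range greater than
$M$. The problem
$$
dQ^M/d\la=\pi_M\Phi(\la,Q^M),\qquad Q^M(0)=\pi_MQ(0),
$$
is an ordinary differential equation in the Banach space $\pi_M\cE_{\mu_0}$. Its
right side is bounded, and Lipschitz in $Q^M$, on bounded sets. By Lemma
\ref{principal}, it equals $i[Y,Q^M]+R$ with $|R|_\nu\le v|Q^M|'_\nu$, as long as
$$
\la\le1,\qquad \mu_0-\delta\le\nu\le\mu_0,\qquad |Q^M|_\nu\le2N .
$$
The constant $v$ does not depend on $M$. Take $\nu=\mu_0-v\la$. While these
conditions hold, Lemma \ref{energy} gives $|Q^M|_\nu\le N$, so the bound $2N$ is
never reached. Hence $Q^M$ exists for $\la\le\min(1,\delta/v)$, and
$|Q^M|_{\mu_0-\delta}\le N$ there.

\emph{Step 2: convergence.} The families $\Phi(\la,Q^M)$ are uniformly bounded in
$\cE_{\mu_0-2\delta}$. Therefore $Q^M$ satisfies (\ref{ext}) up to an error
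$O(e^{-\delta M})$ in $\cE_{\mu_0-3\delta}$. Let $M'>M$ and $D=Q^M-Q^{M'}$. By
Lemma \ref{lipschitz}, $dD/d\la=i[Y,D]+R$ with
$$
|R|_\nu\le v'|D|'_\nu+Ce^{-\delta M}\qquad(\mu\le\nu\le\mu_0-3\delta).
$$
Set $\Lambda=\min(1,\delta/v,\delta/v')$. Lemma \ref{energy} with
$\nu=\mu_0-3\delta-v'\la$ gives $|D|_\mu=O(e^{-\delta M})$ on $[0,\Lambda]$. Thus
$Q^M$ converges uniformly in $\cE_\mu$ to a limit $Q$ with $|Q|_\mu\le N$. Passing
to the limit in the integral equation, we find that $Q$ is $C^1$ in $\cE_\nu$ for
$\nu<\mu$ and satisfies (\ref{ext}).

\emph{Step 3: commutativity.} Consider the family $Z_{tu}=\br{Q_t}{Q_u}$, indexed
by pairs. It is $C^1$ for the norms $|\cdot|_\nu$ with $\nu<\mu$. By Lemma
\ref{cocycle} and the antisymmetry of $\beta$ and of $\cT$ in its first two
arguments,
\begin{align*}
\frac{dZ_{tu}}{d\la}
&=\sum_r\al_r\cB(Q_r;Z_{tu})+\frac12\sum_{r,s}\beta_{rs}\cT(Q_r,Q_s;Z_{tu})\\
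&\quad+\sum_r\al_r\big(\cB(Z_{ru};Q_t)-\cB(Z_{rt};Q_u)\big)\\
&\quad+\sum_{r,s}\beta_{rs}\big(\cT(Z_{ru},Q_s;Q_t)-\cT(Z_{rt},Q_s;Q_u)\big)
+\sum_s(\gamma_{ts}Z_{su}+\gamma_{us}Z_{ts}).
\end{align*}
The principal terms of the first line are $i[Y,Z]$. In the other lines $Z$ never
stands after the semicolon. As in Lemma \ref{lipschitz}, we get
$dZ/d\la=i[Y,Z]+R$ with $|R|_\nu\le v''|Z|'_\nu$ for $\mu/4\le\nu\le\mu/2$, where
$v''$ does not depend on $\la$. By Lemma \ref{energy}, if $Z$ vanishes at $\la_0$,
it vanishes on $[\la_0,\la_0+\mu/(4v'')]\cap[0,\Lambda]$. Since $Z(0)=0$, we get
$Z=0$. Hence $Q$ is a solution of (\ref{flow}).

\emph{Step 4: the remaining claims.} Any two solutions satisfy (\ref{ext}) and are
bounded in some common $\cE_{\nu_3}$. Lemmas \ref{lipschitz} and \ref{energy},
applied on successive intervals of a fixed length, show that they coincide. The
map $\Phi$ preserves invariant families, so the $Q^M$ and $Q$ are invariant if
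$Q(0)$ is. If $\kappa$ is smooth, then $\Phi:\RR\times\cE_\nu\to\cE_{\nu'}$ is
smooth for $\nu'<\nu$. By induction on $k$, the map $Q$ is $C^k$ in $\cE_\nu$ for
every $\nu<\mu$. Differentiating the equation at $\la=0$ gives the recursion that
defines the formal solution.
\end{proof}

\begin{remark}
Suppose that $\kappa$ is constant, $\gamma=0$, and only finitely many charges
occur in $X$. The equation is then linear in each of the other charges, which may
be rescaled at will. So the theorem deforms \emph{any} countable commuting family
of finite range interactions, on one common interval of $\la$. This covers, for
example, all the charges of the XYZ chain. No $R$-matrix or reference state is
needed.
\end{remark}

\section{Long-range Heisenberg chains.}

\subsection{The undeformed chain.}
Let $d=2$, and let $\omega$ be the state with all spins up. In this section all
operators conserve the number of down spins, or magnons. They act on functions of
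the magnon positions $x=(x_1<\dots<x_n)$. For a local operator $A$, set
$\wh A=A-\omega(A)$. It kills every configuration with no magnon in the support of
$A$. Set
$$
\wh a=\sum_I\wh a_I,\qquad \wh B(a)=\sum_Ix_I\wh a_I,\qquad
\wh X(a,b)=\sum_{I,J}s(I,J)\,\wh a_I\wh b_J ,
$$
and let $\rho(a)=\sum_n\omega(a_n)$ be the vacuum density of $a$.

We recall the standard facts on the Heisenberg chain (see \cite{Lu,Fa}). Let
$\check R_y(z)=1+iz\sigma_y$, where $\sigma_y$ exchanges the sites $y$ and $y+1$,
and let $W(z)=\cdots\check R_0\check R_1\check R_2\cdots$. The charges $H_r$,
$r\ge2$, are commuting $SU(2)$-invariant interactions. Up to a sign and a scalar,
$(r-1)H_r$ is the coefficient of $z^{r-2}$ in $iW^{-1}\pa_zW$. Set
$$
e^{ip(u)}=\frac{u+i/2}{u-i/2},\qquad f(u)=\frac{u+i}u,\qquad
h_r(u)=\frac i{r-1}\Big((u+\tfrac i2)^{1-r}-(u-\tfrac i2)^{1-r}\Big).
$$
For distinct real $u_1,\dots,u_n$, the Bethe function
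\begin{equation}\label{psi0}
\psi_0(u;x)=\sum_{\pi\in S_n}\ \prod_{j<k}f(u_{\pi j}-u_{\pi k})
\prod_je^{ip(u_{\pi j})x_j}
\end{equation}
is an eigenfunction of $\wh H_r$ with eigenvalue $\sum_jh_r(u_j)$.

\begin{lemma}\label{growth}
For every $\mu_0>0$ there is $R\ge1$ with $\sum_rR^{-r}|H_r|_{\mu_0}<\infty$.
\end{lemma}

\begin{proof}
Let $G_y(A)=\check R_y^{-1}A\check R_y-A$. It vanishes on operators supported to
the left of $y$. Hence $W^{-1}\pa_zW$ is the sum of the translates of
$$
\sum_{k\ge0}G_k\cdots G_1(\check R_0^{-1}\pa_z\check R_0).
$$
The $k$th term is supported on $k+2$ sites and has norm at most $C(C|z|)^k$ for
small complex $z$. By the Cauchy estimates, $H_r$ has a density supported on $r$
sites whose norm grows at most exponentially in $r$. Apply Lemma \ref{sum}.
\end{proof}

\subsection{The flow on magnons.}
The current (\ref{current}) has zero trace, whereas on magnons the natural current
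has zero vacuum expectation. The next lemma accounts for the difference.

\begin{lemma}\label{vacuum}
If $c$ commutes with $a$ and $b$, then $i[\wh B(a),\wh c\,]=\wh{\cB(a;c)}$ and
$i[\wh X(a,b),\wh c\,]=\wh d$, where
$$
d=\cT(a,b;c)+2\rho(b)\cB(a;c)-2\rho(a)\cB(b;c)
+2\rho(\cB(a;c))\,b-2\rho(\cB(b;c))\,a .
$$
\end{lemma}

The proof is deferred to Section 5.

Fix bounded real constants $\al_r$ and $\beta_{rs}=-\beta_{sr}$. We call
\emph{vacuum flow} the equation (\ref{flow}) with the coefficients
$$
\al_r+2\sum_s\beta_{rs}\rho(Q_s),\qquad\beta_{rs},\qquad
\gamma_{ts}=2\sum_r\beta_{rs}\rho(\cB(Q_r;Q_t)).
$$
They are continuous polynomials on each $\cE_\nu$, so they are admissible and
smooth. By Lemma \ref{vacuum}, every solution of the vacuum flow satisfies
\begin{equation}\label{hatflow}
\frac{d\wh Q_t}{d\la}=i[\wh X,\wh Q_t],\qquad
\wh X=\sum_r\al_r\wh B(Q_r)+\frac12\sum_{r,s}\beta_{rs}\wh X(Q_r,Q_s).
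\end{equation}

For $w\in\ZZ^n$, set $\langle x\rangle^w=\prod_j(1+|x_j|)^{w_j}$. Let $\cH_w$ be
the space of $n$-magnon functions $\psi$ with $\langle x\rangle^w\psi\in\ell^2$. We
write $w+1$ for $(w_1+1,\dots,w_n+1)$.

\begin{lemma}\label{propagator}
For $\nu>0$, the map $a\mapsto\wh a$ is continuous from $\cI_\nu$ to the bounded
operators on $\cH_w$. Along a solution of the vacuum flow, $\wh X$ is a continuous
family of bounded operators $\cH_{w+1}\to\cH_w$. There are invertible operators
$U(\la,\la')$, strongly continuous and uniformly bounded on each $\cH_w$, with
$U(\la,\la)=1$ and $\pa_\la U=i\wh X(\la)U$. Every $C^1$ curve $\chi$ in some
$\cH_w$ satisfies
\begin{equation}\label{duhamel}
\chi_\la=U(\la,0)\chi_0+\int_0^\la U(\la,\la')
\big(\pa_{\la'}-i\wh X(\la')\big)\chi_{\la'}\,d\la' .
\end{equation}
\end{lemma}

This lemma is also proved in Section 5.

\subsection{Determination of the Bethe functions.}
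Consider a solution of the vacuum flow, on an interval containing $0$, such that
each $Q_r(0)$ is a real multiple of $H_r$. Let $q_r$ be the same multiple of $h_r$.
Set
$$
p_\la(u)=p(u)+\la\sum_r\al_rq_r(u),\qquad
\theta_\la(u,v)=\la\sum_{r,s}\beta_{rs}q_r(u)q_s(v),
$$
and $\psi_\la=U(\la,0)\psi_0$. The function $\psi_\la$ is nonzero and polynomially
bounded.

\begin{proposition}\label{waves}
We have
\begin{gather}
\wh Q_r(\la)\psi_\la(u)=\sum_jq_r(u_j)\,\psi_\la(u),\label{eigen}\\
\psi_\la(u;x_1+1,\dots,x_n+1)=e^{i\sum_jp_\la(u_j)}\psi_\la(u;x).\label{momentum}
\end{gather}
Let $n\ge2$, let $x'=(x_1,\dots,x_{n-1})$ be fixed, and let $x_n\to+\infty$. Then
\begin{equation}\label{factor}
\psi_\la(u;x)=\sum_k\prod_{j\ne k}f(u_j-u_k)e^{i\theta_\la(u_j,u_k)}\,
\psi_\la(u^{(k)};x')\,\psi_\la(u_k;x_n)+O(x_n^{-\infty}),
\end{equation}
where $u^{(k)}$ is $u$ with $u_k$ omitted.
\end{proposition}

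\begin{proof}
By (\ref{hatflow}), the curve $\wh Q_r(\la)\psi_\la$ is killed by
$\pa_\la-i\wh X$. Formula (\ref{duhamel}) gives (\ref{eigen}).

Let $S$ be the shift on the left side of (\ref{momentum}). It commutes with the
$\wh Q_r$, and $S\wh XS^{-1}=\wh X+\sum_r\al_r\wh Q_r$. By (\ref{eigen}), the curve
$e^{-i\sum_jp_\la(u_j)}S\psi_\la$ is killed by $\pa_\la-i\wh X$. It starts at
$\psi_0$, which proves (\ref{momentum}).

Let $\chi_\la$ be the sum on the right side of (\ref{factor}). By (\ref{psi0}),
$\chi_0=\psi_0$. Viewed as a function of independent variables $x'$ and $x_n$, it
satisfies
$$
\pa_\la\chi_\la=iX^\otimes\chi_\la,\qquad
X^\otimes=\wh X\otimes1+1\otimes\wh X+\sum_{r,s}\beta_{rs}\wh Q_r\otimes\wh Q_s .
$$
Evaluate $\wh X\chi_\la$ and $X^\otimes\chi_\la$ at a configuration $x$ with
$x_n-x_{n-1}=m$. In a nonzero term, every interval contains a point of $x$.
Consider the terms whose intervals all have fewer than $m/2$ sites. Each such
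interval contains either $x_n$ alone or only points of $x'$, and an interval of the
first kind lies to the right of any interval of the second kind. Hence these terms
are the same in both expressions. The other terms are exponentially small in $m$,
up to a polynomial in $x$. Therefore
$$
\big|(\pa_\la-i\wh X)\chi_\la(x)\big|\le
C\langle x\rangle^{w^0}e^{-c(x_n-x_{n-1})}
$$
for some $w^0$ and $c>0$, uniformly in $\la$. For any $w_n$, the right side belongs
to $\cH_w$ once $w_1,\dots,w_{n-1}$ are sufficiently negative. By (\ref{duhamel}),
$\psi_\la-\chi_\la\in\cH_w$ for these $w$. This proves (\ref{factor}).
\end{proof}

By (\ref{momentum}), $\psi_\la(u_k;x_n)$ is a nonzero multiple of
$e^{ip_\la(u_k)x_n}$. Thus (\ref{factor}) says that the scattering is factorized,
with the two-magnon factor
$$
\frac{u-v+i}{u-v-i}\,e^{2i\theta_\la(u,v)} .
$$
This is the form proposed in \cite{BK} and derived for formal series in \cite{BBL}.

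\begin{theorem}\label{bethe}
For every $\mu>0$ there is $\varepsilon>0$ with the following property. Let
$\al_r$ and $\beta_{rs}=-\beta_{sr}$, $r,s\ge2$, be real numbers with
$|\al_r|\le\varepsilon^{r-1}$ and $|\beta_{rs}|\le\varepsilon^{r+s-2}$. Then there
are commuting $SU(2)$-invariant interactions $\wt H_r$, with
$|\wt H_r|_\mu=O((2\varepsilon)^{-r})$, which have joint eigenfunctions satisfying
(\ref{eigen})--(\ref{factor}) for all distinct real $u_1,\dots,u_n$. The
eigenvalues are $\sum_jh_r(u_j)$, and the momentum and the dressing phase are
$$
p(u)+\sum_r\al_rh_r(u),\qquad\sum_{r,s}\beta_{rs}h_r(u)h_s(v).
$$
\end{theorem}

\begin{proof}
Take $\mu_0=\mu+1$, $R$ as in Lemma \ref{growth}, and $Q_r(0)=R^{-r}H_r$. The
number $\Lambda\le1$ in the proof of Thm.~\ref{main} depends on $\kappa$ only
through its bounds and Lipschitz constants. So it can be chosen the same for all
vacuum flows whose constants are bounded by $1$. Set $\varepsilon=\Lambda/(2R^2)$.
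The constants $R^r\al_r/\Lambda$ and $R^{r+s}\beta_{rs}/\Lambda$ are then bounded
by $1$. Solve the vacuum flow with these constants, set
$\wt H_r=R^rQ_r(\Lambda)$, and apply Prop.~\ref{waves}.
\end{proof}

Let $\xi(v)=\frac v2\big(1+\sqrt{1-4g^2/v^2}\big)$ be the rapidity map of
\cite{BDS}, and set $\xi^\pm=\xi(u\pm i/2)$.

\begin{corollary}\label{bds}
Let $0<2g\le\varepsilon$, and let $\beta$ be as in Thm.~\ref{bethe}. There is an
$SU(2)$-invariant Hamiltonian in $\cI_\mu$, with infinitely many linearly
independent commuting charges in $\cI_\mu$, whose magnons scatter according to
(\ref{factor}) with the dressing phase given by $\beta$. Their momentum $k$ and
energy $E$ satisfy
$$
e^{ik}=\frac{\xi^+}{\xi^-},\qquad
E=\frac i{\xi^+}-\frac i{\xi^-}=\frac{\sqrt{1+16g^2\sin^2(k/2)}-1}{2g^2}.
$$
\end{corollary}

\begin{proof}
Expanding $\log(\xi(v)/v)$ and $1/\xi(v)$ in powers of $1/v$, we find
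$$
k=p+\sum_{m\ge1}\binom{2m}mg^{2m}h_{2m+1},\qquad
E=\sum_{m\ge0}\binom{2m+1}mg^{2m}h_{2m+2}.
$$
The first series defines constants with $|\al_r|\le(2g)^{r-1}$. Apply
Thm.~\ref{bethe} and take the Hamiltonian
$\sum_m\binom{2m+1}mg^{2m}\wt H_{2m+2}$, which converges in $\cI_\mu$. The
$\wt H_r$ are linearly independent because the $h_r$ are.
\end{proof}

\begin{remark}
Thm.~\ref{main} does not extend to all $\la$. Take the single charge
$Q_2(0)=H_2$, with $\al_2=1$ and $\beta=0$. For a solution, the one-magnon energy
$E_\la$ is a smooth function of the momentum. Since $h_2=2-2\cos p$,
Prop.~\ref{waves} gives
$$
E_\la\big(p+\la(2-2\cos p)\big)=2-2\cos p .
$$
At $\la=1/2$ and $p=-\pi/2$, the derivative in $p$ of the left side is $0$ and
that of the right side is $-2$. So there is no solution on $[0,1/2]$.
\end{remark}

\section{The proof of Lemma \ref{vacuum} and Lemma \ref{propagator}}

\subsection{Proof of Lemma \ref{vacuum}.}
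We apply the operators to a single configuration. For given lengths of the
intervals, the number of nonzero terms in each sum below is polynomial in these
lengths. So all the sums converge absolutely.

Let $e=i[a_I,c_K]$ and $e_P=\Pi_Pe$. The vacuum is an eigenvector of $a_I$ and
$c_K$, so $\omega(e)=0$ and $e=\sum_P\wh e_P$. Hence
$$
i[\wh B(a),\wh c\,]=\sum_{I,K,P}x_I\wh e_P=\wh{\cB(a;c)}+\wh B(\br ac),
$$
which is the first formula.

The Leibniz rule writes $i[\wh X(a,b),\wh c\,]$ as
$\sum s(I,J)\,\wh e_P\circ\wh b_J$, minus the same expression with $a$ and $b$
exchanged. Subtracting $\wh X(\br ac,b)=0$ from the first sum, we get
$$
\sum_{I,K,P,J}\big(s(I,J)-s(P,J)\big)\,\wh e_P\circ\wh b_J .
$$
Here $\wh e_P\circ\wh b_J=\wh A$, with
$A=e_P\circ b_J-\omega(b_J)e_P-\omega(e_P)b_J$. The first term of $A$ gives the
first half of (\ref{T}). Counting the translates of $J$ on each side of $I$ and of
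$P$, we find
$$
\sum_{y\in\ZZ}\big(s(I,J+y)-s(P,J+y)\big)=-2(x_I-x_P).
$$
Summing over $J$ at fixed $I,K,P$, we see that the second term of $A$ gives
$2\rho(b)\cB(a;c)$. Summing over $I,K,P$ at fixed $J$, we see that the third gives
$2\rho(\cB(a;c))\,b$. It remains to antisymmetrize in $a$ and $b$. \qed

\subsection{Proof of Lemma \ref{propagator}.}
Let $|I|=m$. A matrix element $\wh a_I(x,y)$ has modulus at most $2\|a_m\|$. It
vanishes unless $I$ contains a point of $x$ and the configurations $x,y$ agree
outside $I$. For fixed $x$ there are at most $nm^{n+1}$ such pairs $(I,y)$, and the
same holds with $x$ and $y$ exchanged. For such a pair, $x_j=y_j$ unless both lie
in $I$. With $|w|=\sum_j|w_j|$, it follows that
$$
\frac{\langle x\rangle^w}{\langle y\rangle^w}\le m^{|w|},\qquad
|x_I|\le m\prod_j(1+|y_j|),\qquad
|x_I|\,\Big|\frac{\langle x\rangle^w}{\langle y\rangle^w}-1\Big|\le C_wm^{|w|+1}.
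$$
The last inequality follows from the first if $|x_I|\le2m$. Otherwise the ratio is
$1+O(m/|x_I|)$.

The norms $\|a_m\|$ decay exponentially, so we may apply the Schur test. It shows
that $\wh a$ is bounded on $\cH_w$, that $\wh B(a)$ is bounded from $\cH_{w+1}$ to
$\cH_w$, and that
$\langle x\rangle^w\wh B(a)\langle x\rangle^{-w}-\wh B(a)$ is bounded on $\ell^2$.
All the bounds are $O(|a|_\nu)$. The first one holds for the matrix
$\sum_I|\wh a_I(x,y)|$, so $\wh X(a,b)$ is bounded on $\cH_w$ by
$O(|a|_\nu|b|_\nu)$. This proves the first two claims. It also shows that
$\langle x\rangle^w\wh X\langle x\rangle^{-w}-\wh X$ is bounded on $\ell^2$,
uniformly in $\la$.

Let $1_L$ be the projection onto the configurations contained in $[-L,L]$. Let
$U_L(\la,\la')$ be the propagator of the finite Hermitian matrix
$X_L=1_L\wh X1_L$. As $1_L$ commutes with the weights, the operators
$\langle x\rangle^wX_L\langle x\rangle^{-w}-X_L$ are bounded uniformly in $L$. By
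Gronwall's inequality, the $U_L$ are uniformly bounded on each $\cH_w$.

The norm of $1-1_L:\cH_{w+1}\to\cH_w$ is at most $1/L$. Hence $\wh X-X_L=O(1/L)$ as
an operator $\cH_{w+2}\to\cH_w$. By Duhamel's formula for $U_L-U_{L'}$, the $U_L$
converge as operators $\cH_{w+2}\to\cH_w$, uniformly in $\la,\la'$. Being uniformly
bounded, they converge strongly on $\cH_w$. The limit satisfies
$U(\la,\la')U(\la',\la)=1$. Passing to the limit in the integral equations, we get
$$
\pa_\la U=i\wh X(\la)U,\qquad\pa_{\la'}U=-iU\wh X(\la'),
$$
strongly from $\cH_{w+1}$ to $\cH_w$. Formula (\ref{duhamel}) follows by
integrating the derivative of $U(\la,\la')\chi_{\la'}$ with respect to $\la'$. \qed

\end{document}
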